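\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\me}{m_{\mathrm{e}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dom}{\operatorname{dom}}
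\newcommand{\re}{\operatorname{Re}}

\title{\textsf{Ground states at every total momentum in nonrelativistic QED: atoms with a heavy nucleus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a neutral atom, with a mobile nucleus of mass $m$ and spin $1/2$ electrons, coupled to the quantized radiation field. Loss, Miyao, and Spohn proved that the Hamiltonian $H(P)$ at total momentum $P$ has a ground state if (i) $|P|<m$, (ii) an energy inequality holds, and (iii) a binding condition holds. We fix an arbitrary charge and ultraviolet cutoff and take $m$ sufficiently large. For hydrogen we then remove all three assumptions: $H(P)$ has a ground state for every $P\in\R^3$. In particular, contrary to expectation, there is no critical momentum at which Cherenkov radiation destroys the ground state. For any number of electrons we remove (i) and (ii), given a uniform version of (iii). No infrared cutoff is imposed.
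\end{abstract}

\section{Introduction}

In Schr\"odinger quantum mechanics the center of mass of an atom separates, so an atom which is stable at rest is stable at every total momentum. The coupling to the radiation field destroys Galilei invariance. The total momentum is still conserved and the Hamiltonian decomposes as
\[
H=\int^{\oplus}_{\R^3}H(P)\dd P ,
\]
but whether $E(P)=\inf\operatorname{spec}H(P)$ is an eigenvalue has to be decided for each $P$ separately. We use units with $\hbar=c=1$ and write $m$ for the nuclear mass.

The study of this question goes back to Fr\"ohlich \cite{Fr}. For neutral atoms, Amour, Gr\'ebert, and Guillot \cite{AGG} obtained ground states at small coupling and small momentum. Related weakly coupled models are treated in \cite{FGS,FFS}, for momenta below the total mass. The work closest to ours is that of Loss, Miyao, and Spohn \cite{LMS}, who extended the method of \cite{GLL} to moving atoms at arbitrary coupling. For a single charge, ground states in Fock space are absent at nonzero velocity \cite{HH}. Hasler and Siebert \cite{HS1,HS2} construct them at $P=0$ and, after an infrared renormalization, for almost all $|P|$ below the mass. In the presence of spin they too assume the energy inequality.

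The existence theorem \cite[Theorem 2.4]{LMS} rests on three assumptions. We explain what becomes of each for Coulomb forces and a heavy nucleus.
\medskip

\noindent{\it {\rm(i)} The bound $|P|<m$.} This keeps the velocity $\nabla E$ below the speed of light. A bare atom of much larger momentum is superluminal and radiates. Accordingly, it is expected in \cite{LMS} that $H(P)$ has no ground state beyond a critical momentum. There is support for this in other models: see \cite{DFP} for a particle weakly coupled to a scalar field, and \cite{Sch} for the three-dimensional Fr\"ohlich polaron, which differs in this respect from its low-dimensional versions \cite{Sp1}. We show that the expectation fails for hydrogen with a heavy nucleus. The velocity stays strictly below $1$ and a ground state exists for all $P$.

The mechanism is as follows. A photon traveling with the atom carries momentum at no cost in $E(P)-|P|$. Many such photons can form a wide plane wave with a strong magnetic field, and in a strong magnetic field a Pauli electron is bound more deeply \cite{AHS}. It is therefore favorable for the atom to keep its radiation. The main work is to turn this energy gain into a strict bound on the velocity at every single momentum.
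\medskip

\noindent{\it {\rm(ii)} The energy inequality $E(0)\le E(P)$.} It is proved in \cite{LMS} only without spin and Fermi statistics. We do not need it. A scaling argument shows that the radial derivative of $E$ is at least $-1/2$, which suffices.
\medskip

\noindent{\it {\rm(iii)} The binding condition.} For hydrogen we prove it, uniformly in $P\in\R^3$. For several electrons it remains an assumption.
\medskip

Section 2 contains the definitions and results, and Section 3 the elementary properties of $E(P)$. In Section 4 we show that binding and a velocity below $1$ yield a ground state. The two new estimates follow. In Section 5 we bound from below the decrease of $E(P)-|P|$ over an interval of fixed length, and in Section 6 we bound its second derivative from above. They are combined in Section 7. Two trial state computations are deferred to the appendices.

\section{Definitions and main results}

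\subsection{The radiation field}

The photon space is the symmetric Fock space over $L^2(\R^3\times\{1,2\})$. We suppress the polarization index; integrals over photon variables include the sum over it. Let $\Hf=\dG(|k|)$, $\Pf=\dG(k)$, $\Nf=\dG(1)$, and $\hat k=k/|k|$. With an ultraviolet cutoff $\kappa>0$ we set
\[
g(k)=\frac{\mathbf 1_{\{|k|\le\kappa\}}\,\mathsf e(k)}{\sqrt{2(2\pi)^3|k|}},\qquad
g_y(k)=\ex^{-\im k\cdot y}g(k),\qquad A(y)=a(g_y)+a^*(g_y),
\]
and $B=\operatorname{curl}A$. The real polarization vectors $\mathsf e(k)$ depend only on $\hat k$. All choices are unitarily equivalent, and we take them smooth off the negative third axis. For a weight $w>0$ we shall often use
\begin{equation}\label{field}
\|a(F)\xi\|\le\|w^{-1/2}F\|\,\|\dG(w)^{1/2}\xi\|,\qquad
\|a^*(F)\xi\|^2=\|a(F)\xi\|^2+\|F\|^2\|\xi\|^2 .
\end{equation}

\subsection{The Hamiltonian}

There are $N$ electrons of mass $\me$, charge $-e\ne0$, and spin $1/2$, obeying Fermi statistics. The nucleus is spinless, with mass $m\ge1$ and charge $Ze$, where $Z=N$. Let $x=(x_1,\dots,x_N)$ be the electron positions relative to the nucleus and $\la x\ra=(1+|x|^2)^{1/2}$. Put
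\begin{gather*}
\pi_j=-\im\nabla_j+eA(x_j),\qquad \Pi=-\im\sum_j\nabla_j+\Pf+ZeA(0),\\
V=\sum_{i<j}\frac{e^2}{4\pi|x_i-x_j|}-\sum_j\frac{Ze^2}{4\pi|x_j|}.
\end{gather*}
The fiber Hamiltonian of \cite{LMS} is
\[
H(P)=\frac{(P-\Pi)^2}{2m}+h,\qquad h=\sum_j\frac{(\sigma_j\cdot\pi_j)^2}{2\me}+V+\Hf .
\]
By \cite[Theorem 2.3]{LMS} it is self-adjoint on the domain of $-\Delta+\Pf^2+\Hf$ and has the same cores as that operator. The same is true if $|k|$ is replaced in $\Hf$ by $\omega_\mu(k)=(k^2+\mu^2)^{1/2}$, see \cite[Section 4]{LMS}. We denote the form domain of $H(P)$ by $\cQ$. Operator inequalities and expectations are understood in the sense of forms.

We record three standard facts. First, $(\sigma_j\cdot\pi_j)^2=\pi_j^2+e\sigma_j\cdot B(x_j)$, and $V$ is infinitesimally form bounded by $\sum_j\pi_j^2$, by the diamagnetic and Hardy inequalities. With \eqref{field} this gives $\sum_j\pi_j^2+\Hf\le C(h+C)$.

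Second, for a bounded, real, permutation symmetric Lipschitz function $W(x)$ and $\psi\in\dom H(P)$, the IMS formula gives
\begin{equation}\label{IMS}
\la W\psi,H(P)W\psi\ra\le\re\la W^2\psi,H(P)\psi\ra+C\,\||\nabla W|\psi\|^2 ,
\end{equation}
with $C$ depending only on $N$ and $\me$.

Third, suppose $\psi\in\dom H(P)$ and $H(P)\psi\in\dom\Hf^{1/2}$. Then, for almost every $k$, $a(k)\psi\in\dom H(P-k)$ and the pull-through formula holds:
\begin{gather}
\big(H(P-k)+|k|\big)a(k)\psi=a(k)H(P)\psi-J_P(k)\psi,\label{pull}\\
J_P(k)=\frac e\me\sum_j\ex^{-\im k\cdot x_j}\Big(g(k)\cdot\pi_j-\frac\im2\sigma_j\cdot\big(k\wedge g(k)\big)\Big)-\frac{Ze}m\,g(k)\cdot(P-\Pi).\nonumber
\end{gather}
This follows by testing against a countable core of vectors with finitely many photons. Both \eqref{IMS} and \eqref{pull} also hold with $\omega_\mu$ as the photon energy.

\subsection{Main results}

Let $\Sigma_R(P)$ be the infimum of $\la\xi,H(P)\xi\ra$ over unit vectors $\xi\in\cQ$ which vanish for $|x|<R$. For $\delta>0$ define
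\[
\Lambda_\delta=\{P\in\R^3\,:\,\Sigma_{1/\delta}(P)\ge E(P)+\delta\}.
\]
The binding condition of \cite{LMS}, namely $\lim_{R\to\infty}\Sigma_R(P)>E(P)$, says that $P$ belongs to $\Lambda=\bigcup_{\delta>0}\Lambda_\delta$.

\begin{Thm}\label{hydrogen}
Let $N=Z=1$, and let $e\neq0$, $\me>0$, and $\kappa>0$ be arbitrary. There is $m_*<\infty$ such that, for $m\ge m_*$, the Hamiltonian $H(P)$ has a ground state for every $P\in\R^3$.
\end{Thm}

Put $u=(0,0,1)$ and $\cE(p)=E(pu)$ for $p\in\R$. By rotation invariance $E(P)=\cE(|P|)$, and $\Sigma_R$ is radial too. We shall see that $\cE$ has one-sided derivatives $\cE'(p+)\le\cE'(p-)$.

\begin{Thm}\label{general}
Let $N=Z\ge1$, $e\ne0$, and $\me,\kappa,\delta>0$ be arbitrary. There is $m_*<\infty$ such that, for $m\ge m_*$, the Hamiltonian $H(P)$ has a ground state for every $P\in\Lambda_\delta$. If $P\in\Lambda_\delta$ and $p=|P|\ge m$, then
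\begin{equation}\label{speed}
\cE'(p-)\le1-\frac1{2\kappa}\,p^{-21/20}.
\end{equation}
\end{Thm}

Theorem \ref{hydrogen} follows from Theorem \ref{general} and the next statement, which is proved in Appendix B.

\begin{Prop}\label{binding}
Let $N=Z=1$. There is $\delta>0$ such that $\Lambda_\delta=\R^3$ for all sufficiently large $m$.
\end{Prop}

\begin{Rem}
(a) For $|P|<m$ the proof needs only $P\in\Lambda$, with $m_*$ independent of $\delta$. For heavy Coulomb atoms it thus contains \cite[Theorem 2.4]{LMS}, without the energy inequality. That theorem also allows light nuclei and other potentials, which we do not treat.

(b) For $N\ge2$ we have not been able to prove the analogue of Proposition \ref{binding}. It is the only missing input for Theorem \ref{hydrogen} for all neutral atoms.

(c) We do not estimate $m_*$, and we make no claim that the physical proton mass exceeds it. The exponent in \eqref{speed} is not optimized.
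\end{Rem}

Except in the proof of Proposition \ref{exist}, the positive constants $c,C$ depend only on $N,e,\me,\kappa,\delta$, and so does the meaning of ``$m$ large''.

\section{Properties of the energy-momentum relation}

We measure energies from the light cone. Define
\begin{gather*}
f(p)=\cE(p)-p+\frac m2,\qquad \nu(k)=|k|-k_3,\\
h_t=h-t\,\Pi_3,\qquad \q(Q)=Q-mu-\Pi,
\end{gather*}
where $h_t$ is a form on $\cQ$. Completing the square gives
\begin{equation}\label{K}
K(Q):=H(Q)-Q_3+\frac m2=\frac{\q(Q)^2}{2m}+h_1,\qquad K(Q)\ge f(|Q|).
\end{equation}

\begin{Prop}\label{props}
\begin{itemize}
\item[\rm(i)] $E$ and $\Sigma_R$ are Lipschitz with constant $1$. In particular $f$ is nonincreasing.
\item[\rm(ii)] $\cE(p)-p^2/2m$ is even and concave. In particular $\cE'(p-)\le p/m$ for $p>0$.
\item[\rm(iii)] For $m$ large, $\cE'(p+)\ge-1/2$ for all $p\ge0$.
\item[\rm(iv)] The form $h_1$ is unbounded below, and $f(m)\to-\infty$ as $m\to\infty$.
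\end{itemize}
\end{Prop}

\begin{proof}
(i) First restrict $H(P)$ to the invariant subspace without photons outside the ball $|k|\le\kappa$. Let $\xi\in\cQ$ be a unit vector with finitely many photons, and let $F$ be a normalized one-photon function supported near a point $k_0$, $|k_0|<\kappa$. Put $F_y=\ex^{-\im k\cdot y}F$. As $|y|\to\infty$, $F_y$ tends weakly to zero. Hence $\|a^*(F_y)\xi\|\to1$, and the expectation of $H(P+k_0)$ in $a^*(F_y)\xi$ tends to
\[
\int|F(k)|^2\big(\la\xi,H(P+k_0-k)\xi\ra+|k|\big)\dd k .
\]
Concentrating $F$ at $k_0$ gives $E(P+k_0)\le E(P)+|k_0|$. The support in $x$ is preserved, so the same holds for $\Sigma_R$. This proves (i) for the restricted operator.

In the presence of photons $k_1,\dots,k_n$ outside the ball, $H(P)$ acts as the restricted operator at momentum $P-\sum k_i$, plus $\sum|k_i|$. By the Lipschitz bound, such photons lower neither $E$ nor $\Sigma_R$. This proves (i). It also allows us to work, \emph{from now on, in the Fock space over the ball $|k|\le\kappa$}.

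(ii) As in \cite[Theorem 4.1]{LMS}, the function is an infimum of affine functions. It is even by rotation invariance.

(iii) For $0<\lambda<1$ let $S$ be the isometric dilation which multiplies all electron and photon momenta by $\lambda$. Then
\[
A(x_j)S=\lambda SA(x_j)+a^*\big(g_{x_j}\mathbf 1_{\{|k|>\lambda\kappa\}}\big)S,
\]
and likewise for $A(0)$. The last term maps into the orthogonal complement of the range of $S$. Compare $\la S\xi,H(\lambda P)S\xi\ra$ with $\la\xi,H(P)\xi\ra$ for $\|\xi\|=1$. The nonnegative kinetic energies are multiplied by $\lambda^2$, up to an additive term at most $C(1-\lambda)$, and $V+\Hf$ is multiplied by $\lambda$. Hence $\cE(\lambda p)\le\lambda\cE(p)+C(1-\lambda)$.

At a point $p>0$ of differentiability this yields $p\,\cE'(p)\ge\cE(p)-C$. So $\cE'(p)<0$ implies $\cE(p)\le C$. In that case (ii) and $h\ge-C$ give
\[
-C\le\cE\big(p-m\cE'(p)\big)\le\cE(p)-\frac m2\,\cE'(p)^2 .
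\]
Thus $\cE'\ge-Cm^{-1/2}$ almost everywhere on $(0,\infty)$.

(iv) See Appendix A.
\end{proof}

\section{Existence of the ground state below the speed of light}

This section adapts the compactness method of \cite{GLL,LMS}; see also \cite{HL}. The first lemma is a simple version of the decay estimate in \cite{Gr}.

\begin{Lem}\label{decay}
Let $P\in\Lambda_\delta$, and let $\mathsf P$ be the spectral projection of $H(P)$ for $(-\infty,E(P)+\delta/2]$. Then $\|\la x\ra^n\mathsf P\|\le C_n$ for every $n\in\mathbb N$, uniformly in $m$ and $P$.
\end{Lem}

\begin{proof}
Let $W=\min\{(|x|-1/\delta)_+^n,T\}$ and let $\psi$ be a unit vector in the range of $\mathsf P$. The vector $(H(P)-E(P))\psi$ lies in the same range and has norm at most $\delta/2$. By \eqref{IMS},
\[
\delta\|W\psi\|^2\le\frac\delta2\|W\mathsf P\|^2+C\,\||\nabla W|\mathsf P\|^2 .
\]
Take the supremum over $\psi$, let $T\to\infty$, and use induction on $n$.
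\end{proof}

\begin{Prop}\label{exist}
Let $m$ be as in Proposition \ref{props} (iii). If $P\in\Lambda$ and $\cE'(p-)<1$ at $p=|P|$, then $H(P)$ has a ground state.
\end{Prop}

\begin{proof}
In this proof constants may depend on $m$ and $P$. Let $H_\mu,E_\mu,\cE_\mu$ refer to the photon energy $\omega_\mu$. Since $H\le H_\mu\le H+\mu\Nf$, we have $\cE_\mu\to\cE$ pointwise as $\mu\to0$. The convergence is locally uniform because $\cE_\mu$ satisfies Proposition \ref{props} (ii). That property also gives, for $t>0$,
\begin{align*}
\cE_\mu'&\le\frac{\cE_\mu(p-t)-\cE_\mu(p-2t)}t+\frac{2t}m&&\text{a.e. on }[p-t,p],\\
\cE_\mu'&\ge\frac{\cE_\mu(p+2t)-\cE_\mu(p+t)}t-\frac{2t}m&&\text{a.e. on }[p,p+t].
\end{align*}
Fix $t$ so small that, at $\mu=0$, the first right side is below $1$ and the second above $-1$. For $p'\ge0$ with $t\le|p'-p|\le\kappa$ we have $\cE(p)-\cE(p')<|p-p'|$. By uniform convergence there is thus $c>0$ such that, for small $\mu$,
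\[
\cE_\mu(p)-\cE_\mu(p')\le(1-c)|p-p'|\qquad(p'\ge0,\ |p'-p|\le\kappa).
\]
Consequently
\begin{equation}\label{Dmu}
D_\mu(k):=H_\mu(P-k)+\omega_\mu(k)-E_\mu(P)\ge c\,\omega_\mu(k),\qquad|k|\le\kappa .
\end{equation}

Choose a unit vector $\psi_\mu$ in the spectral subspace $H_\mu(P)\le E_\mu(P)+\mu^2$, and put $\rho_\mu=(H_\mu(P)-E_\mu(P))\psi_\mu$. Since $H_\mu\ge H$ and $E_\mu\to E$, the proof of Lemma \ref{decay} applies to $H_\mu(P)$, uniformly for small $\mu$. Together with \eqref{IMS} and $\mu\Nf\le C(H_\mu+C)$ it gives
\begin{gather}
\|\la x\ra\psi_\mu\|+\|\la x\ra\pi_j\psi_\mu\|+\|\la x\ra(P-\Pi)\psi_\mu\|+\|\nabla_j\psi_\mu\|\le C,\label{mu1}\\
\|\la x\ra\rho_\mu\|\le C\mu^2,\qquad\|\Nf^{1/2}\rho_\mu\|\le C\mu^{3/2}.\label{mu2}
\end{gather}
By \eqref{pull}, \eqref{Dmu}, and \eqref{mu2},
\begin{equation}\label{mu3}
a(k)\psi_\mu=-D_\mu(k)^{-1}J_P(k)\psi_\mu+O(\mu^{1/2})\quad\text{in }L^2(\mathrm dk).
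\end{equation}

We use neutrality as in \cite[Section 6.2]{LMS}. Since $\im[H_\mu(P),x_j]=\pi_j/\me-(P-\Pi)/m$ and $Z=N$,
\[
J_P(k)\psi_\mu=\im e\,g(k)\cdot\sum_j\big\{(H_\mu(P)-E_\mu(P))x_j\psi_\mu-x_j\rho_\mu\big\}+O(|k|^{1/2}).
\]
Insert $H_\mu(P)-E_\mu(P)=D_\mu(k)-\omega_\mu(k)+k\cdot(P-\Pi)/m-k^2/2m$. Then \eqref{Dmu}--\eqref{mu2} yield
\[
\|D_\mu(k)^{-1}J_P(k)\psi_\mu\|\le C|k|^{-1/2}.
\]
By the resolvent identity and \eqref{mu1}, the same vector is a Lipschitz function of $k$, uniformly in $\mu$, on every compact subset of the open ball which avoids the third axis.

It follows from \eqref{mu3} that $\la\psi_\mu,\Nf\psi_\mu\ra$ is bounded. It also follows that, along a sequence $\mu\to0$, the functions $k\mapsto a(k)\psi_\mu$ are equicontinuous under translations in $L^2(\mathrm dk)$. With \eqref{mu1}, the Kolmogorov--Riesz criterion shows that each $n$-photon component of $\psi_\mu$ is precompact. The number bound controls the sum over $n$. So a subsequence converges to a unit vector $\psi$. By lower semicontinuity, $\la\psi,H(P)\psi\ra\le\lim(E_\mu(P)+\mu^2)=E(P)$.
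\end{proof}

\section{The energy gain over an interval}

In this section and the next, $m$ is large, $P=pu$ with $p\ge0$, and $G$ is a parameter. We assume
\begin{equation}\tag{S}
\begin{gathered}
P\in\Lambda_\delta,\qquad f(p)\le0,\qquad G\ge\max\{p-m,\sqrt m\},\\
H(P)\text{ has a normalized ground state }\psi .
\end{gathered}
\end{equation}
All constants are independent of $m$, $p$, and $G$. Note that $f(p)\le0$ forces $p\ge m/2-C$. We set
\[
\eps=G^{-21/20},\qquad\kappa'=\kappa(1-G^{-1/4}),\qquad\ell=\log G .
\]

\begin{Prop}\label{gain}
There is a constant $C_0>0$ such that {\rm(S)} and $f(p)<-C_0$ imply $f(p+\kappa')\le f(p)-\eps$.
\end{Prop}

\subsection{A priori bounds}

Write $k=(k_\perp,k_3)$, $r=|k_\perp|$, and $s=k_3$. Then $\nu=r^2/(|k|+s)\ge r^2/2|k|$. Let
\[
\cT(Q)=\sum_j\pi_j^2+\dG(\nu)+\frac{\q(Q)^2}m .
\]

\begin{Lem}
For $|Q-P|\le\kappa$,
\begin{align}
K(Q)&\ge c\,\cT(Q)-C+\frac e{2\me}\sum_j\sigma_j\cdot B(x_j),\label{a1}\\
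\Hf&\le CG\big(\cT(Q)+1\big),\label{a2}\\
\cT(Q)+\dG(\nu+|k|/G)&\le C\big(K(Q)+C\ell\big).\label{a3}
\end{align}
\end{Lem}

\begin{proof}
Let $X=-\sum_j\pi_{j,3}+e\sum_jA_3(x_j)-ZeA_3(0)$. Then
\[
h_1=\sum_j\frac{\pi_j^2+e\sigma_j\cdot B(x_j)}{2\me}+V+\dG(\nu)+X,\qquad
\Hf=\dG(\nu)+Q_3-m-\q_3(Q)+X .
\]
The sum of $\mathsf e_3(k)^2$ over polarizations is $r^2/k^2\le2\nu/|k|$, so $\nu^{-1/2}g_3\in L^2$. By \eqref{field}, $X$ is infinitesimally form bounded by $\sum_j\pi_j^2+\dG(\nu)$. This gives \eqref{a1}. It also gives \eqref{a2}, since $-\q_3\le\sqrt m\,(\q^2/m+1)$.

Next, $\int|k|^{-1}(\nu+|k|/G)^{-1}\dd k\le C\ell$. Hence $\pm\sigma_j\cdot B(x_j)\le\theta\,\dG(\nu+|k|/G)+C\ell/\theta$ for $\theta>0$. With $\theta$ small, \eqref{a1} and \eqref{a2} imply \eqref{a3}.
\end{proof}

Since $K(P)\psi=f(p)\psi$ and $f(p)\le0$, Lemma \ref{decay} and \eqref{IMS} with truncated weights give
\begin{equation}\label{weights}
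\|\la x\ra^4\psi\|\le C,\qquad\big\la\la x\ra^n\psi,K(P)\la x\ra^n\psi\big\ra\le C\quad(n=0,1,2).
\end{equation}
Put $\vphi(k)=a(k)\psi$ and $\zeta(k)=J_P(k)\psi$. The pull-through formula reads
\begin{equation}\label{pt}
D(k)\vphi(k)=-\zeta(k),\qquad D(k)=L(k)+\nu(k),\quad L(k)=K(P-k)-f(p).
\end{equation}
We have
\begin{equation}\label{gamma}
D(k)\ge\gamma(k):=E(P-k)+|k|-E(P)\ge\nu(k)/4 .
\end{equation}
Indeed, if $|P-k|\le p$, then $L(k)\ge0$ by \eqref{K}. Otherwise $\gamma(k)\ge|k|/2$ by Proposition \ref{props} (iii). We use \eqref{pt} to define $\vphi(k)$ at every $k$ off the third axis.

\subsection{Proof of Proposition \ref{gain}}

Assume that
\begin{equation}\label{flat}
f(p+\kappa')\ge f(p)-\eps .
\end{equation}
Let $\beta=1+\int\|\vphi(k)\|\dd k$, which is finite because $\psi\in\dom\Hf^{1/2}$. The annihilation part of $B(x_j)$, applied to $\psi$, has norm at most $C\beta$. By \eqref{a1}, $f(p)\ge-C\beta$. It is therefore enough to prove
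\begin{equation}\label{goal}
\int\|\vphi(k)\|\dd k\le C\beta^{1/2},
\end{equation}
which gives $\beta\le C$.
\medskip

\noindent{\it Step 1: reduction to a neighborhood of the forward axis.}
By \eqref{weights}, the expectation of $\sigma_j\cdot B(x_j)$ in $\la x\ra\psi$ is also $O(\beta)$. So by \eqref{a1} and \eqref{weights}, the expectations of $\cT(P)$ in $\psi$ and in $\la x\ra\psi$ are at most $C\beta$. Using \eqref{a2} and $(P-\Pi)/m=u+\q(P)/m$, we obtain
\begin{equation}\label{zeta}
\la\psi,\Hf\psi\ra\le CG\beta,\qquad\|\zeta(k)\|\le\frac{C\beta^{1/2}}{|k|^{1/2}},\qquad\|\nabla\zeta(k)\|\le\frac{C\beta^{1/2}}{|k|^{3/2}},
\end{equation}
the last bound for $s>0$ and $|k|<\kappa$. Write $\|\xi\|_k=\|D(k)^{1/2}\xi\|$. From \eqref{pt} and \eqref{gamma},
\begin{equation}\label{phi}
\|\vphi(k)\|\le\frac{C\beta^{1/2}}{|k|^{1/2}\nu(k)},\qquad\|\vphi(k)\|_k\le\frac{C\beta^{1/2}}r .
\end{equation}
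Let $r_*=G^{-41/80}$. The Schwarz inequality gives
\begin{equation}\label{core}
\int_{r\le2r_*}\|\vphi\|\dd k\le(CG\beta)^{1/2}\Big(\int_{r\le2r_*}\frac{\mathrm dk}{|k|}\Big)^{1/2}\le C\beta^{1/2}\ell^{1/2}G^{-1/80}.
\end{equation}
With a sufficiently small constant $r_0$, define
\[
\cK=\{k\,:\,r_*\le r\le r_0,\quad r^{1/6}\le s\le\kappa'-2r\}.
\]
By \eqref{phi}, $\|\vphi\|\le C\beta^{1/2}|k|^{-3/2}$ for $s<0$ and $\|\vphi\|\le C\beta^{1/2}r^{-2}$ for $s\ge0$. For fixed $r\in[r_*,r_0]$, the set of $s\in[0,\kappa]$ excluded from $\cK$ has measure at most $r^{1/6}+2r+\kappa G^{-1/4}$. With \eqref{core}, the complement of $\cK$ therefore contributes at most $C\beta^{1/2}$ to \eqref{goal}.

On $\cK$ itself, \eqref{phi} loses a factor $\ell$, which we have to remove. Fix a polarization and $k\in\cK$. Then $s\ge4r$, $r^2/3s\le\nu\le r^2/2s$, and $\eps\le r^2\le C\nu$.
\medskip

\noindent{\it Step 2: continuity in $k$.}
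For $|q|\le r$ we have $|P-k-q|\le p-s+2r\le p$, so that
\[
0\le L(k+q)=L(k)-\frac{q\cdot\q(P-k)}m+\frac{q^2}{2m}.
\]
Applying this to vectors of length $r$ yields $\pm q\cdot\q(P-k)/m\le(|q|/r)(L(k)+r^2/2m)$ for all $q$. Also $|\nu(k+q)-\nu(k)|\le C|q|r/s$ for $|q|\le r$. Therefore
\begin{equation}\label{Dcont}
\pm\big(D(k+q)-D(k)\big)\le C\frac{|q|}rD(k),\qquad|q|\le r .
\end{equation}
Let $\rho=r^{7/6}$ and $|q|\le\rho$. As $r_0$ is small, $\|\cdot\|_k\le2\|\cdot\|_{k+q}$. By \eqref{pt},
\[
D(k)\big(\vphi(k+q)-\vphi(k)\big)=\zeta(k)-\zeta(k+q)-\big(D(k+q)-D(k)\big)\vphi(k+q).
\]
Using \eqref{zeta}, \eqref{phi}, and \eqref{Dcont}, we obtain
\begin{equation}\label{cont}
\|\vphi(k+q)-\vphi(k)\|_k\le C\beta^{1/2}\rho/r^2,\qquad|q|\le\rho .
\end{equation}

\noindent{\it Step 3: a sum rule.}
This is the only step which uses \eqref{flat}. We claim that
\begin{equation}\label{slow}
\|L(k)^{1/2}\vphi(k)\|\le C\beta^{1/2}\,\frac{\theta(r)}r,\qquad\theta(r):=r^{1/6}+\frac{\eps^{1/2}}r .
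\end{equation}
The proof is a double commutator argument of the kind familiar from the $f$-sum rule and Bogoliubov's inequality.

Let $F(k')$ be the indicator function of the ball $|k'-k|\le\rho$, in the given polarization, divided by the volume of that ball. Put $b=a(F)$ and
\begin{align*}
Y_0&=\q(P-k)\,b-b\,\q(P)=a\big((k'-k)F\big)+Ze\la F,g\ra,\\
Y_j&=[\sigma_j\cdot\pi_j,b]=-e\,\sigma_j\cdot\la F,g_{x_j}\ra .
\end{align*}
These operators commute with $b$ and $b^*$; for $Y_0$ this is because $\int(k'-k)F^2\dd k'=0$. Expanding the squares in $K$ and subtracting $\re\la(K(P)-f(p))\psi,(b^*b+bb^*)\psi\ra=0$, we get
\begin{multline}\label{sumrule}
\la b\psi,L(k)b\psi\ra+\big\la b^*\psi,(K(P+k)-f(p))b^*\psi\big\ra\\
=\la F,\nu F\ra+\frac{\|Y_0\psi\|^2+\|Y_0^*\psi\|^2}{2m}+\sum_{j=1}^N\frac{\|Y_j\psi\|^2+\|Y_j^*\psi\|^2}{2\me}.
\end{multline}
The underlying algebraic identity holds on vectors with finitely many photons. It extends to $\dom H(P)$ because $b$ and $b^*$ map this domain boundedly into $\cQ$.

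We have $\|F\|^2\le C\rho^{-3}$, $\|(k'-k)F\|^2\le C\rho^{-1}$, and $|\la F,g_y\ra|^2\le C/s$. By \eqref{phi},
\[
\|b\psi\|^2+\rho^{-2}\big\|a\big((k'-k)F\big)\psi\big\|^2\le\frac{C\beta}{r^2\nu}\le\frac{C\beta}{r^4}.
\]
Since $|k|\le\kappa'$, \eqref{K} and \eqref{flat} give $K(P+k)-f(p)\ge-\eps$. Thus \eqref{sumrule} implies
\[
r^2\la b\psi,L(k)b\psi\ra\le C\frac{r^2\nu}{\rho^3}+C\beta\,\frac{\rho^2+\eps}{r^2}\le C\beta\,\theta(r)^2 ,
\]
where we used $r^2\nu/\rho^3\le r^4/s\rho^3\le r^{1/3}$. The vector $b\psi$ is the average of $\vphi$ over the ball, and $0\le L(k)\le D(k)$. So \eqref{slow} follows from \eqref{cont}.
\medskip

\noindent{\it Step 4: comparison of scales.}
Let $w(k)=s^{1/2}\nu(k)\vphi(k)$. By \eqref{phi}, $\|w\|\le C\beta^{1/2}$. If $r\ge2r_*$, then $\tilde k=(k_\perp/2,s)$ lies in $\cK$. From \eqref{pt} at $k$ and at $\tilde k$,
\begin{align*}
\nu(k)\|\vphi(k)\|^2\le-\la\vphi(k),\zeta(k)\ra
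={}&\nu(\tilde k)\re\la\vphi(k),\vphi(\tilde k)\ra+\re\la\vphi(k),L(\tilde k)\vphi(\tilde k)\ra\\
&+\re\la\vphi(k),\zeta(\tilde k)-\zeta(k)\ra .
\end{align*}
Multiply by $s\nu(k)\le r^2$. The first term on the right becomes $\re\la w(k),w(\tilde k)\ra$. By \eqref{Dcont}, $0\le L(\tilde k)\le CD(k)$. Hence the second term becomes at most $C\beta\theta(r)$, by the Schwarz inequality, \eqref{phi}, and \eqref{slow} at $\tilde k$. The third becomes at most $C\beta r/s\le C\beta\theta(r)$, by \eqref{zeta}. We conclude that
\[
\|w(k)\|^2\le\|w(\tilde k)\|^2+C\beta\,\theta(r).
\]

Iterate this until the point $k^\flat=(2^{-n}k_\perp,s)$ with $r^\flat=2^{-n}r\in[r_*,2r_*)$ is reached. The errors form two geometric series, with sum at most $C\beta(r^{1/6}+G^{-1/80})$. On $\cK$ the quantities $s^{1/2}\|w\|$ and $r^2\|\vphi\|$ are comparable. Therefore
\[
r^2\|\vphi(k)\|\le C(r^\flat)^2\|\vphi(k^\flat)\|+C\beta^{1/2}\big(r^{1/12}+G^{-1/160}\big).
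\]
Integrate over $\cK$ against $\mathrm dk/r^2$. This measure is invariant under dilations of $k_\perp$, and $n$ takes at most $C\ell$ values. By \eqref{core},
\[
\int_{\cK}\|\vphi\|\dd k\le C\beta^{1/2}\big(\ell^{3/2}G^{-1/80}+1+\ell\,G^{-1/160}\big)\le C\beta^{1/2}.
\]
This proves \eqref{goal} and the proposition. \qed

\section{An upper bound on the curvature}

Proposition \ref{gain} controls only an average of $f'$. The bound $f''\le1/m$ is too weak to make this pointwise at large $p$. We improve it by letting the photon cloud, instead of the nucleus, take up a change of momentum.

\begin{Prop}\label{curv}
Assume {\rm(S)}, $p-m\ge G/2$, and $f(p-\kappa')\ge f(p)+\eps$. If $f$ is twice differentiable at $p$, then $f''(p)\le C\ell^2G^{-11/10}$.
\end{Prop}

The proof uses a dilation of the photon momenta, which has to be modified near the sharp cutoff. Put
\[
\eta=G^{-3/5},\qquad\cS=\{k:\kappa/(1+\eta)<|k|\le\kappa\},\qquad N_\cS=\dG(\mathbf 1_\cS).
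\]
By \eqref{a3} and \eqref{weights},
\begin{equation}\label{logs}
\big\la\la x\ra^n\psi,\big(\cT(P)+\dG(\nu+|k|/G)\big)\la x\ra^n\psi\big\ra\le C\ell\qquad(n=0,1,2).
\end{equation}

\begin{Lem}\label{shell}
Under the assumptions of Proposition \ref{curv}, $\|N_\cS\psi\|\le C\ell\,\eta/\eps$.
\end{Lem}

\begin{proof}
Let $k\in\cS$. If $\nu(k)\le\eps$, then $s\ge\kappa(1-\eta)-\eps$ and $r\le(2\kappa\eps)^{1/2}$. So $|P-k|\le p-s+r\le p-\kappa'$ for large $G$, and $\gamma(k)\ge f(p-\kappa')-f(p)\ge\eps$. With \eqref{gamma} we get $\gamma\ge c(\eps+\nu)$ on all of $\cS$. Hence
\begin{equation}\label{gint}
\int_\cS\gamma(k)^{-2}\dd k\le C\eta/\eps .
\end{equation}
On $\cS$, \eqref{logs} gives $\|\zeta(k)\|\le C\ell^{1/2}$, so that $\|\vphi(k)\|\le C\ell^{1/2}/\gamma(k)$. Since $K(P-k)\le D(k)$, \eqref{a3} gives
\[
\|(\cT(P-k)+1)^{1/2}\vphi(k)\|\le C\ell/\gamma(k).
\]
Apply \eqref{pull} to $\vphi(k)$. For almost all $k,k'\in\cS$,
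\begin{multline*}
\big(H(P-k-k')+|k|+|k'|-E(P)\big)a(k')a(k)\psi\\
=-J_{P-k}(k')\vphi(k)-J_{P-k'}(k)\vphi(k')-M(k,k')\psi ,
\end{multline*}
where $M(k,k')$, which comes from the $A^2$ terms, is a uniformly bounded function of $x$. By Proposition \ref{props} (i), the operator on the left is at least $\max\{\gamma(k),\gamma(k')\}$. Therefore
\[
\|a(k')a(k)\psi\|\le\frac{C\ell}{\gamma(k)\gamma(k')}.
\]
Now use $\|N_\cS\psi\|^2=\int_\cS\|\vphi\|^2+\int_\cS\int_\cS\|a(k')a(k)\psi\|^2$, \eqref{gint}, and $\eta\ge\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv}]
Let $\vartheta=\vartheta(|k|)=\min\{|k|,(\kappa-|k|)/\eta\}$. For $|t|\le\eta/2$, the map $k\mapsto k+t\vartheta\hat k$ is a bi-Lipschitz bijection of the ball $|k|\le\kappa$. Let $U_t$ be the unitary which applies it to every photon momentum. Then
\[
U_t^*\Pf U_t=\Pf+t\,\dG(\vartheta\hat k),\qquad U_t^*\dG(\nu)U_t=\dG(\nu)+t\,\dG(\vartheta\nu/|k|),
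\]
and $A_t(y)=U_t^*A(y)U_t$ has the coupling function
\[
g_{t,y}=(1+t\vartheta')^{1/2}(1+t\vartheta/|k|)^{1/2}\,\ex^{-\im t\vartheta\hat k\cdot y}g_y .
\]
We have $|\partial_t^ng_{t,y}|\le C\la y\ra^n|k|^{-1/2}(1+\eta^{-n}\mathbf 1_\cS)$ for $n\le2$. So \eqref{field} with the weight $\nu+|k|/G$, together with \eqref{logs}, gives
\begin{equation}\label{At}
\|\partial_t^nA_t(y)\psi\|\le C\ell\,(1+\eta^{1/2-n}),\qquad y\in\{0,x_1,\dots,x_N\},\quad n=0,1,2 .
\end{equation}

Put $p_t=p+t(p-m)$ and $\Phi(t)=\la U_t\psi,K(p_tu)U_t\psi\ra$. By dominated convergence $\Phi$ is $C^2$. Since $\Phi(t)\ge f(p_t)$, with equality at $t=0$,
\begin{equation}\label{touch}
(p-m)^2f''(p)\le\Phi''(0).
\end{equation}
Furthermore
\[
U_t^*\q(p_tu)U_t=\q(P)+t\,\Xi-Ze\big(A_t(0)-A(0)\big),
\]
where
\begin{align*}
\Xi&=(p-m)u-\dG(\vartheta\hat k)\\
&=\q(P)+\sum_j\big(\pi_j-eA(x_j)\big)+ZeA(0)+\dG\big((|k|-\vartheta)\hat k\big).
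\end{align*}
The function $|k|-\vartheta$ vanishes outside $\cS$. By \eqref{logs}, \eqref{At}, and Lemma \ref{shell}, we get $\|\Xi\psi\|^2/m\le C\ell^2(\eta/\eps)^2$. With dots denoting $t$-derivatives at $0$,
\begin{align*}
\Phi''(0)={}&\frac1m\|(\Xi-Ze\dot A(0))\psi\|^2-\frac{Ze}m\re\la\q(P)\psi,\ddot A(0)\psi\ra-Ze\la\psi,\ddot A_3(0)\psi\ra\\
&+\frac1\me\sum_j\Big(\|e\sigma_j\cdot\dot A(x_j)\psi\|^2+\re\la\sigma_j\cdot\pi_j\psi,e\sigma_j\cdot\ddot A(x_j)\psi\ra\Big).
\end{align*}
By \eqref{logs} and \eqref{At}, this is at most $C\ell^2\big((\eta/\eps)^2+\eta^{-3/2}\big)=2C\ell^2G^{9/10}$. The claim follows from \eqref{touch} and $p-m\ge G/2$.
\end{proof}

\section{Proof of Theorems \ref{hydrogen} and \ref{general}}

Let $P\in\Lambda_\delta$ and $p=|P|$. If $0<p<m$, then $\cE'(p-)<1$ by Proposition \ref{props} (ii). At $p=0$ we have $\cE'(0-)=-\cE'(0+)\le1/2$. In both cases Proposition \ref{exist} gives a ground state.

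Now let $p\ge m$ and $G=\max\{p-m,\sqrt m\}\le p$. We show that
\begin{equation}\label{final}
f'(p-)\le-\frac\eps{2\kappa}.
\end{equation}
This implies \eqref{speed}, and then Proposition \ref{exist} again gives a ground state. We apply Sections 5 and 6 with $\delta/2$ in place of $\delta$ and with this $G$ throughout. By Proposition \ref{props} (iv) we may assume $f(m)\le-C_0-\delta$.

Suppose that \eqref{final} fails. Consider the interval
\[
I=\{p'\in[0,p]\,:\,f(p')<f(p)+\delta/2\}.
\]
By Proposition \ref{props} (ii), $f(p-2\kappa)\le f(p)+\eps+2\kappa^2/m$. So $[p-2\kappa,p]\subset I$ for $m$ large. On $I$ we have $f<-C_0$, whereas $f(0)\ge m/2-C>0$, so $0\notin I$. For $p'\in I$, Proposition \ref{props} (i) gives
\[
\Sigma_{2/\delta}(p'u)\ge\Sigma_{1/\delta}(pu)-(p-p')\ge\cE(p')+f(p)-f(p')+\delta\ge\cE(p')+\delta/2 .
\]
Thus $p'u\in\Lambda_{\delta/2}$. Call $p'\in I$ \emph{regular} if $f'(p'-)<0$. By Proposition \ref{exist}, assumption (S) holds at every regular point.

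We first claim that
\begin{equation}\label{drop}
f(p'+\kappa')\le f(p')-\eps\qquad\text{for all }p'\in I .
\end{equation}
At regular points this is Proposition \ref{gain}. Let $p'\in I$ be arbitrary. The function $f$ is Lipschitz and nonincreasing, and it exceeds $f(p')$ at the left end of $I$. Hence there are regular points $p''\le p'$ with $f(p'')$ arbitrarily close to $f(p')$. For these, $f(p'+\kappa')\le f(p''+\kappa')\le f(p'')-\eps$. This proves \eqref{drop}.

Next we claim that $f''\le C\ell^2G^{-11/10}$ almost everywhere on $[p-\kappa',p]$. By Proposition \ref{props} (ii), $f$ is twice differentiable almost everywhere and $f''\le1/m$. This settles the case $G=\sqrt m$. If $G=p-m$, then Proposition \ref{curv} applies at regular points, by \eqref{drop}. At the other points $f'$ attains its maximal value $0$, so $f''=0$ wherever it exists.

The singular part of the measure $f''$ is nonpositive, again by Proposition \ref{props} (ii). So $f'(p-)\le f'(p')+C\ell^2G^{-11/10}$ for almost every $p'\in[p-\kappa',p]$. Averaging over $p'$ and using \eqref{drop}, we obtain
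\[
f'(p-)\le-\frac1\kappa\,G^{-21/20}+C\ell^2G^{-11/10}\le-\frac\eps{2\kappa},
\]
because $G\ge\sqrt m$ is large. This contradiction proves \eqref{final} and Theorem \ref{general}. Theorem \ref{hydrogen} follows with Proposition \ref{binding}. \qed

\appendix

\section{Proof of Proposition \ref{props} (iv)}

Let $\Omega_\alpha$ be the normalized coherent state with $a(k)\Omega_\alpha=\alpha(k)\Omega_\alpha$, and let $\sa(y)=2\re\la g_y,\alpha\ra$ be its vector potential. For a normalized antisymmetric $\Psi\in C_0^\infty$, the expectation of $h_1$ in $\Psi\otimes\Omega_\alpha$ is
\begin{equation}\label{coh}
\la\Psi,\mathsf h[\sa]\Psi\ra+\la\alpha,\nu\alpha\ra-Ze\,\sa_3(0)+\frac{Ne^2}{2\me}\|g\|^2,
\end{equation}
where
\[
\mathsf h[\sa]=\sum_j\Big(\frac1{2\me}\big\{\sigma_j\cdot(-\im\nabla_j+e\sa(x_j))\big\}^2+\im\nabla_{j,3}\Big)+V .
\]

Consider first $\sa_0(y)=(by_3,0,0)$, a homogeneous magnetic field of strength $b$ along the second axis. The two-dimensional Pauli operator has a normalized zero mode $\chi_b(y_1,y_3)$ whose density is a centered Gaussian of width of order $b^{-1/2}$. Fix a normalized $\xi\in C_0^\infty(\R)$ with $\xi(0)\neq0$. In the orbital
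\[
\ex^{\im\me y_3}\chi_b(y_1,y_3)\,\xi(y_2),
\]
the one-particle kinetic term of $\mathsf h[\sa_0]$ equals $\|\xi'\|^2/2\me-\me/2$. The expectation of $1/|y|$ diverges as $b\to\infty$, since $\int|\xi(y_2)|^2|y_2|^{-1}\dd y_2=\infty$. This is the effect analyzed in \cite{AHS}. Place the other $N-1$ electrons in widely separated translates of this orbital along the second axis. It follows that $\la\Psi,\mathsf h[\sa_0]\Psi\ra$ can be made arbitrarily negative. By approximation we may take $\Psi\in C_0^\infty$.

It remains to approximate $\sa_0$ locally uniformly, with $\la\alpha,\nu\alpha\ra$ arbitrarily small. Let $\tau\in C_0^\infty((0,\kappa))$ be a probability density, and put
\[
\varrho_n(k_\perp)=\frac{\mathbf 1_{\{n^{-2}<|k_\perp|<n^{-1}\}}}{2\pi|k_\perp|^2\log n},\qquad
\alpha_n(k)=-\im b\,(2\pi)^3|k|\,g_1(k)\,\frac{\tau(k_3)}{k_3}\,\varrho_n(k_\perp),
\]
where $g_1$ is the first component of $g$. Each $\varrho_n$ is a probability density on $\R^2$. As $n\to\infty$,
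\[
\la\alpha_n,\nu\alpha_n\ra\le C_{b,\tau}\int|k_\perp|^2\varrho_n^2\dd k_\perp=\frac{C_{b,\tau}}{2\pi\log n}\to0 .
\]
The vector potentials of $\alpha_n$ converge locally uniformly to $\big(b\int\tau(s)s^{-1}\sin(sy_3)\dd s,0,0\big)$. This in turn approaches $\sa_0$ as $\tau$ concentrates at $0$.

By \eqref{coh}, $h_1$ is unbounded below on $\cQ$. For any fixed unit vector $\phi\in\cQ$, \eqref{K} gives $f(m)\le\la\phi,h_1\phi\ra+\|\Pi\phi\|^2/2m$. Hence $f(m)\to-\infty$. \qed

\section{Proof of Proposition \ref{binding}}

Let $N=Z=1$. For $|t|\le1$ and $v=tu$ we have $h_t=T-e\,v\cdot A(0)+V$, where
\begin{align*}
T&=\frac{(\sigma\cdot\pi)^2}{2\me}+\im v\cdot\nabla+\dG(|k|-v\cdot k)\\
&=\frac{\{\sigma\cdot(\pi-\me v)\}^2}{2\me}-\frac{\me v^2}2+e\,v\cdot A(x)+\dG(|k|-v\cdot k).
\end{align*}
Let $S_R(t)$ be the infimum of $h_t$ over unit vectors in $\cQ$ which vanish for $|x|<R$. Since $(|k|\mp k_3)^{-1/2}g_3\in L^2$, the numbers $S_R(\pm1)$ are finite. Being concave, $S_R$ is then finite and lower semicontinuous on $[-1,1]$. None of these objects depends on $m$.

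\begin{Lem}\label{boost}
For every $t\in[0,1]$ there are $R>0$ and a unit vector $\phi\in\cQ$ with $\la\phi,h_t\phi\ra<S_R(t)$.
\end{Lem}

\begin{proof}
For $t=1$ this follows from Proposition \ref{props} (iv). Let $t<1$; constants may now depend on $t$.

We first remove the term $-e\,v\cdot A(0)$. Conjugate $h_t$ with the Weyl operator which shifts $a(k)$ by $\mathbf 1_{\{|k|>1/n\}}\,e\,v\cdot g(k)/(|k|-v\cdot k)$. This preserves $\cQ$ and supports in $x$. As $n\to\infty$ the conjugated forms tend to $\tilde h$ minus a finite constant, with an error bounded by $o(1)(\tilde h+C)$. Here $\tilde h$ is obtained from $T+V$ by replacing $\pi$ with $\pi+e\sa(x)$ in the first formula for $T$, and
\[
\sa(x)=\frac e{(2\pi)^3}\int_{|k|\le\kappa}\frac{v-(v\cdot\hat k)\hat k}{k^2-(v\cdot k)^2}\,\ex^{\im k\cdot x}\dd^3k .
\]
It suffices to prove the assertion for $\tilde h$. The function $\sa$ is even, smooth, bounded, and vanishes at infinity. By the Hausdorff--Young inequality it belongs to $L^4$.

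Let $T_0$ be the infimum of the form $T$. Since $(\sigma\cdot\pi)^2\le C(T-T_0+1)$, the infimum of $\tilde h$ over vectors supported in $|x|\ge R$ is at least $T_0-o(1)$ as $R\to\infty$. So we need only show $\inf\tilde h<T_0$. We use the averaging argument of \cite[Section 3]{GLL}.

Let $\Psi\in\cQ$ be a unit vector with $\la\Psi,T\Psi\ra\le T_0+\theta$. Comparing with $\ex^{\im q\cdot x}\Psi$, $q\in\R^3$, gives
\[
\big|\la\Psi,\pi\Psi\ra/\me-v\big|\le(2\theta/\me)^{1/2}.
\]
Let $\chi$ be a real, centered, normalized Gaussian of width $d$, and put $\Psi_y=\chi(x)\,\ex^{-\im y\cdot(-\im\nabla+\Pf)}\Psi$. The translations commute with $T$, $\pi$, and $\sigma$. Hence $\int\|\Psi_y\|^2\dd y=1$, and
\begin{multline*}
\int\la\Psi_y,\tilde h\Psi_y\ra\dd y=\la\Psi,T\Psi\ra+\frac{\|\nabla\chi\|^2}{2\me}\\
+\int\chi^2\Big(V+\frac e\me\,\sa\cdot\la\Psi,\pi\Psi\ra+\frac{e^2\sa^2}{2\me}+\frac e{2\me}\operatorname{curl}\sa\cdot\la\Psi,\sigma\Psi\ra\Big)\dd x .
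\end{multline*}
The last term vanishes because $\operatorname{curl}\sa$ is odd, and $\int\chi^2\sa^2\le Cd^{-3/2}$. The Fourier transform of $\chi^2$ is positive, and $v^2-(v\cdot\hat k)^2\le v^2\big(1-(v\cdot\hat k)^2\big)$. Therefore $e\int\chi^2\,v\cdot\sa\le-v^2\int\chi^2V$. Letting $\theta\to0$ we find
\[
\inf\tilde h\le T_0-c\,\frac{1-t^2}d+C\big(d^{-2}+d^{-3/2}\big),
\]
which is less than $T_0$ for large $d$.
\end{proof}

The strict inequality of Lemma \ref{boost} persists, with a positive margin, in a neighborhood of $t$. Also $S_R$ increases with $R$. By compactness there are $\delta>0$ and finitely many unit vectors $\phi_i\in\cQ$ such that
\[
\min_i\la\phi_i,h_t\phi_i\ra\le S_{1/\delta}(t)-2\delta\qquad\text{for all }t\in[0,1].
\]
Take $m$ so large that $\|\Pi\phi_i\|^2/2m\le\delta$ for all $i$. For $p=tm$ with $0\le t\le1$,
\[
H(pu)=\frac{p^2}{2m}+h_t+\frac{\Pi^2}{2m},
\]
and hence
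\[
\cE(p)+\delta\le\frac{p^2}{2m}+S_{1/\delta}(t)\le\Sigma_{1/\delta}(pu).
\]
For $p\ge m$, the case $t=1$, Proposition \ref{props} (i), and \eqref{K} give
\[
\cE(p)+\delta\le\cE(m)+\delta+p-m\le p-\frac m2+S_{1/\delta}(1)\le\Sigma_{1/\delta}(pu).
\]
Thus $\Lambda_\delta=\R^3$. \qed

\end{document}
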